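\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EKT}{\mathbb{E}(\kappa,\tau)}
\newcommand{\MK}{\mathbb{M}^2(\kappa)}
\newcommand{\SR}{\mathbb{S}^2\times\R}
\newcommand{\HR}{\mathbb{H}^2\times\R}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\PSL}{\widetilde{\mathrm{PSL}}_2(\R)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hcrit}{H_{\mathrm{crit}}}
\newcommand{\Rcrit}{R_{\mathrm{crit}}}
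\newcommand{\Hfol}{H_{\mathrm{fol}}}
\newcommand{\hmax}{h^{\max}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\artanh}{artanh}

\title[Existence and uniqueness of CMC tubes]{Existence and uniqueness of constant mean curvature tubes in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the invariant constant mean curvature tubes along all non-vertical geodesics of the homogeneous $\EKT$-spaces. A tube exists exactly when the mean curvature exceeds a threshold, and it is then unique. This proves a conjecture of K\"ase and Torralbo. For $\kappa\le0$ all tubes are embedded and foliate an open set. For $\kappa>0$ we give a sharp foliation criterion and show that no tube solves the isoperimetric problem.
\end{abstract}

\maketitle

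\section{Introduction}

Among the surfaces of constant mean curvature (CMC) in the homogeneous $3$-manifolds $\EKT$, those invariant under a one-parameter group of isometries have a special role. They serve as barriers, as competitors in the isoperimetric problem, and as starting points for bifurcation. Although they are governed by an ordinary differential equation, basic questions about them can stay open when their shape depends on a period that is not explicit.

This happens for \emph{CMC tubes}, the analogues of the round cylinder. A tube is generated by a closed profile curve under the translations along a non-vertical geodesic (Definition~\ref{def:tube}). Closing the profile curve is a period problem, which a symmetry solves only for special geodesics.

Tubes along horizontal geodesics were found in $\Nil$ by Figueroa, Mercuri, and Pedrosa~\cite{FMP}, and in $\SR$ by Pedrosa and Ritor\'e~\cite{PR}. For $\HR$, including tilted geodesics, see Onnis~\cite{Onnis}, and for horizontal geodesics of $\PSL$ see Vr\v{z}ina~\cite{Vrzina}. Manzano~\cite{Manzano} treated horizontal geodesics in all $\EKT$, decided when their tubes foliate, and suggested that tubes exist along every geodesic above some threshold for the mean curvature $H$. K\"ase~\cite{Kaese} proved existence along the orbits of screw motions when $H$ exceeds an explicit bound. Recently Liu and Ma~\cite{LM} showed that Berger spheres with $\kappa>8\tau^2$ contain embedded rotational tubes of large mean curvature inside a hemisphere.

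The work closest to ours is that of K\"ase and Torralbo~\cite{KT}. They showed that K\"ase's bound is not sharp in general, constructed a continuous family of screw motion tubes, and studied embeddedness near its two ends. They proved uniqueness in $\Nil$ for large $H$ and found the foliation criterion in $\SR$. On numerical evidence they conjectured that, along each screw motion geodesic, a tube exists if and only if $H$ exceeds a constant $H_0$, and that it is unique up to isometry.

We prove this conjecture, and we do so for every non-vertical geodesic. This includes the tilted geodesics of $\PSL$ that are not orbits of screw motions. The starting point is visible in K\"ase's equations: the radial part of the profile equation involves neither $\tau$ nor the pitch. We read it as the equation of a circle of curvature $2H$ in the base $\MK$. Stokes' theorem then turns the period into the integral of a monotone function over a geodesic disc.

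Section~\ref{sec:prelim} sets up a model adapted to the geodesic. In Section~\ref{sec:region} we solve the period problem and compute how the tubes vary with $H$. Sections~\ref{sec:embedding} and~\ref{sec:foliation} deal with embeddedness and foliations, and Section~\ref{sec:iso} with the isoperimetric problem. With $\Hcrit\coloneqq\frac12\sqrt{\max(-\kappa,0)}$, our results read as follows.

\begin{theo*}
Let $\kappa\ne4\tau^2$ and $\tau\ge0$. Let $c$ be a geodesic of $\EKT$ making an angle $\nu\in(0,\frac\pi2]$ with the fibers, and put $\Delta\coloneqq4\tau^2\cos^2\nu+\kappa\sin^2\nu$. There is a constant $H_0\geq\Hcrit$ such that a tube of mean curvature $H\geq 0$ along $c$ exists if and only if $H>H_0$. This tube $T_H$ is unique up to vertical translation. Moreover:
\begin{itemize}
\item If $\Delta\le0$ or $\tau\cos\nu=0$, then $H_0=\Hcrit$. Otherwise $H_0$ is the only solution of~\eqref{eq:threshold} in $(\Hcrit,\infty)$ (Thm.~\ref{theo:existence}).
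\item $T_H$ is real analytic in $H$ and converges to $c$ as $H\to\infty$ (Thm.~\ref{theo:existence}, Lem.~\ref{lem:limits}).
\item For $\kappa\le0$ every tube is embedded, and the whole family foliates an open set. This set is $\EKT\setminus c$ exactly when $\Delta<0$ or $\kappa=\Delta=0$ (Thms.~\ref{theo:embedding} and~\ref{theo:foliation1}).
\item For $0<\kappa<4\tau^2$ the profile curves of the whole family are nested, and we determine which tubes are embedded (Prop.~\ref{prop:nested}, Thm.~\ref{theo:embedding}).
\item For $\kappa>4\tau^2$ there is $\Hfol\in[H_0,\infty)$ such that the profile curves are nested for $H>\Hfol$, while neighboring ones cross for $H_0<H<\Hfol$. We characterize when $\Hfol=H_0$ (Thm.~\ref{theo:foliation2}).
\item Every compact tube is unstable under volume-preserving variations (Thm.~\ref{theo:unstable}).
\end{itemize}
\end{theo*}

The screw motion geodesics are those with $\Delta>0$, so the conjecture is this case of the first assertion. Equation~\eqref{eq:threshold} was obtained in~\cite[Lem.~3.3]{KT} as a necessary condition; the uniqueness of its solution was left open there. The last item proves that tubes can be discarded from the isoperimetric problem in Berger spheres, as the computations in~\cite{Manzano} and~\cite[Sec.~6]{KT} suggested.

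One point is not fully resolved. If $\kappa>4\tau^2$ and $\Hfol>H_0$, we only reduce embeddedness to an inequality for the height of the profile curve (Lemma~\ref{lem:criterion}). We do not describe the set of all $H$ for which it holds.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau\ge0$ and $\lambda\coloneqq4\tau^2-\kappa\neq0$. Let $\sn$ solve $\sn''=-\kappa\sn$ with $\sn(0)=0$, $\sn'(0)=1$, and put $\cs=\sn'$, $\tn=\sn/\cs$, $\ct=\cs/\sn$. Set $\Rcrit=\pi/(2\sqrt\kappa)$ if $\kappa>0$ and $\Rcrit=\infty$ otherwise. The relation
\[
2H=\ct R
\]
is a decreasing bijection between $R\in(0,\Rcrit)$ and $H\in(\Hcrit,\infty)$. We use both parameters, and write $k\coloneqq1/\sn R=\sqrt{4H^2+\kappa}$.

\subsection{A model adapted to a geodesic}

A geodesic of $\EKT$ makes a constant angle $\nu$ with the unit vertical Killing field $\xi$, and geodesics with the same angle are congruent. Reversing the geodesic if necessary, we fix $\nu\in(0,\frac\pi2]$. Define
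\[
S(u)=\sin^2\nu+4\tau u\cos\nu-\kappa u^2,\qquad b(u)=\cos\nu-2\tau u,
\]
and let $(\alpha,\beta)$ be the component of $\{S>0\}$ containing $0$. On this interval put
\begin{equation}\label{eq:f}
f(u)\coloneqq\sqrt{S+b^2}=\sqrt{1+\lambda u^2}.
\end{equation}
Let $\B$ be $(\alpha,\beta)\times\R\ni(u,s)$ with the metric $du^2/S+S\,ds^2$ and area form $du\wedge ds$. The arc length $r=\int_0^u S^{-1/2}du$ ranges over an interval $(r_\alpha,r_\beta)$, and $\sqrt S=\sin\nu\,\cs r+2\tau\cos\nu\,\sn r$. So $(r,s)$ are Fermi coordinates along a curve of constant curvature $2\tau\cot\nu$ in $\MK$. On $\B\times\R$ consider
\begin{equation}\label{eq:model}
g=\frac{du^2}{S}+S\,ds^2+(dh+b\,ds)^2 .
\end{equation}
Since $d(dh+b\,ds)=-2\tau\,du\wedge ds$, this is locally the metric of $\EKT$, with $\xi=\partial_h$.

The Killing field $\partial_s$ has length $f$. Its orbit $\{u=h=0\}$ makes the angle $\nu$ with $\xi$, and it is a geodesic because $f'(0)=0$. We take it as $c$. The flow $G$ of $\partial_s$ is the group of \emph{translations along $c$}. No other one-parameter group has $c$ as an orbit, since the zero set of a non-trivial Killing field is a union of fibers.

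\smallskip
\underline{Case $\Delta\le0$:} Here $\kappa\le0$, $(r_\alpha,r_\beta)=\R$, $\B=\MK$, and \eqref{eq:model} is a global model. If $\Delta<0$ or $\kappa=\Delta=0$, then $(\alpha,\beta)=\R$. If $\kappa<0=\Delta$, then $\alpha$ is finite, $\beta=\infty$, and the sets $\{u<\mathrm{const}\}$ are horodiscs.

\smallskip
\underline{Case $\Delta>0$:} Put $\omega=\sqrt\Delta$. Then
\begin{equation}\label{eq:poles}
\alpha=-\frac{\sin^2\nu}{\omega+2\tau\cos\nu},\qquad
\beta=\frac{\omega+2\tau\cos\nu}{\kappa}\ \text{ if }\kappa>0,\qquad \beta=\infty\ \text{ if }\kappa\le0,
\end{equation}
so $|\alpha|\le\beta$. The surface $\B$ is the universal cover of $\MK$ minus the \emph{poles} $u=\alpha$ and, if $\kappa>0$, $u=\beta$. Set
\[
a\coloneqq\frac{b(\alpha)}{\omega}=\frac{f(\alpha)}{\omega},\qquad \hat r=r-r_\alpha,\qquad \vartheta=\omega s,\qquad z=h+a\vartheta .
\]
Then $S=\omega^2\sn^2\hat r$ and $u-\alpha=2\omega\sn^2(\hat r/2)$, and \eqref{eq:model} becomes the model of~\cite{Kaese,KT},
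\begin{equation}\label{eq:polar}
g=d\hat r^2+\sn^2\hat r\,d\vartheta^2+\big(dz-4\tau\sn^2(\hat r/2)\,d\vartheta\big)^2 .
\end{equation}
In $\EKT$ the angle $\vartheta$ is taken modulo $2\pi$, and in a Berger sphere $z$ is taken modulo $8\pi\tau/\kappa$. The group $G$ consists of the screw motions of pitch $a$, and $a$ is admissible in the sense of~\cite{KT}. We have $a>0$, except for horizontal geodesics of $\SR$, where $a=0$.

\subsection{Invariant CMC surfaces}

The orbit space of \eqref{eq:model} is the strip $(\alpha,\beta)\times\R\ni(u,h)$ with metric $dr^2+Sf^{-2}dh^2$. Let $(u(t),h(t))$ be a unit speed profile curve making the angle $\sigma$ with $\partial_r$. The surface it generates has $2H=k_g-\partial_N\log f$, where $k_g$ is the geodesic curvature of the curve and $N$ its normal. Now $k_g=\dot\sigma+\sin\sigma\,\partial_r\log(\sqrt S/f)$ and $\partial_N\log f=-\sin\sigma\,\partial_r\log f$. Hence the CMC equation is
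\begin{equation}\label{eq:ode}
\dot u=\sqrt S\cos\sigma,\qquad \dot\sigma=2H-\frac{S'}{2\sqrt S}\sin\sigma,\qquad \dot h=\frac{f}{\sqrt S}\sin\sigma .
\end{equation}
For $\Delta>0$ this is the system of~\cite{Kaese}. We orient the curve so that $H\ge0$.

\begin{defi}\label{def:tube}
A \emph{tube along $c$} is the immersed surface in $\EKT$ generated by a solution of \eqref{eq:ode} that is a closed curve in the strip $(\alpha,\beta)\times\R$.
\end{defi}

For $\Delta>0$ these are the surfaces with vanishing closing defect, to which the conjecture of~\cite{KT} refers. Surfaces that contain or wind around a fiber over a pole, such as vertical cylinders and surfaces of unduloid type, are not tubes.

Put $p=\sqrt S\sin\sigma$. By \eqref{eq:ode} we have $\dot p=2H\dot u$, so $p$ is an affine function of $u$ with slope $2H$. With $Q\coloneqq S-p^2$, a polynomial in $u$ with $Q''=-2(4H^2+\kappa)$, we get
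\begin{equation}\label{eq:Q}
\dot u^2=Q(u),\qquad \ddot u=\tfrac12Q'(u),\qquad \dot h=fp/S .
\end{equation}
The first two equations of \eqref{eq:ode} also describe the unit speed curves $(u(t),s(t))$ of curvature $2H$ in $\B$, where $\dot s=p/S$. So each profile curve is associated with such a curve, and
\begin{equation}\label{eq:dh}
dh=f(u)\,ds .
\end{equation}

\section{Structure of the tube region}\label{sec:region}

\subsection{The period as an integral over a disc}

Suppose $R>0$ and $r_\alpha<\rho-R<\rho+R<r_\beta$. Let $D=D(\rho,R)\subset\B$ be the closed geodesic disc of radius $R$ centered at $(r,s)=(\rho,0)$. On $D$ the function $r$ ranges between $r_\pm=\rho\pm R$. Let $u_\pm$ be the corresponding values of $u$, and $\ell=(u_+-u_-)/2$.

The counterclockwise circle $\partial D$ has curvature $2H=\ct R$. For it,
\begin{equation}\label{eq:circle}
p(u_\pm)=\pm\sqrt{S(u_\pm)},\qquad Q=k^2(u-u_-)(u_+-u),\qquad u=\frac{u_++u_-}{2}+\ell\cos\varphi ,
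\end{equation}
where $\varphi=kt$ is the central angle, measured from the point with $u=u_+$. The last formula follows from \eqref{eq:Q}. Thus $D=\{u_-\le u\le u_+,\ |s|\le\theta(u)\}$, where
\begin{equation}\label{eq:theta}
\theta'=-\frac{p}{S\sqrt Q},\qquad\theta(u_\pm)=0 .
\end{equation}
By \eqref{eq:f} we have $f'=\lambda\gamma$, where $\gamma(u)\coloneqq u/f(u)$ is odd and \emph{strictly increasing}, as $\gamma'=f^{-3}$. Define
\[
\I(\rho,R)\coloneqq\int_{D(\rho,R)}\gamma(u)\,du\,ds=2\int_{u_-}^{u_+}\gamma\,\theta\,du .
\]

\begin{lem}\label{lem:period}
Up to vertical translation, the profile curves of tubes along $c$ correspond bijectively to the zeros $(\rho,R)$ of $\I$. The mean curvature is given by $2H=\ct R$.
\end{lem}

\begin{proof}
On a closed profile curve $u$ is not constant, since otherwise $\dot h$ would be a non-zero constant. Let $u_-<u_+$ be its extreme values, so that $p(u_\pm)^2=S(u_\pm)>0$. As $\dot h$ changes sign and $p$ is non-decreasing, $p(u_\pm)=\pm\sqrt{S(u_\pm)}$. This determines the affine function $p$, and hence $H$. By \eqref{eq:circle} and uniqueness for \eqref{eq:ode}, the associated curve in $\B$ is, up to a shift of $s$, the boundary of the disc $D$ with these values $u_\pm$.

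Conversely, each disc $D$ gives a solution of \eqref{eq:ode}. By \eqref{eq:dh}, in one turn $h$ changes by
\[
\oint_{\partial D}f\,ds=\int_Df'\,du\,ds=\lambda\,\I(\rho,R).\qedhere
\]
\end{proof}

The function $\I$ is real analytic, as one sees in polar coordinates about the center of $D$. Changing $R$ or $\rho$ moves $\partial D$ with normal velocity $1$ or $\cos\varphi$, respectively. Therefore
\begin{equation}\label{eq:partials}
\partial_R\I=\frac2k\int_0^\pi\gamma(u)\,d\varphi,\qquad
\partial_\rho\I=\frac2k\int_0^\pi\gamma(u)\cos\varphi\,d\varphi>0 .
\end{equation}
The inequality follows by pairing $\varphi$ with $\pi-\varphi$. It already gives uniqueness of tubes. The remaining results need a finer estimate.

\subsection{A comparison lemma}

\begin{lem}\label{lem:comparison}
If $\I(\rho,R)=0$, then
\begin{equation}\label{eq:comparison}
\int_0^\pi\gamma(u)(1+\cos\varphi)\,d\varphi>0>\int_0^\pi\gamma(u)(1-\cos\varphi)\,d\varphi .
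\end{equation}
Equivalently, $|\partial_R\I|<\partial_\rho\I$.
\end{lem}

\begin{proof}
Integrals in $u$ are over $(u_-,u_+)$. Let $w=\sqrt{(u-u_-)/(u_+-u)}$. Then $w\,|du|=\ell(1+\cos\varphi)\,d\varphi$, so $\int w=\pi\ell$, and the first inequality says $\int\gamma w>0$. Choose $C>0$ with $\int(\theta-Cw)=0$. By \eqref{eq:theta} and $p^2<S$,
\[
2H\int\theta=-\int p\,\theta'=\int\frac{p^2}{S\sqrt Q}<\int\frac{1}{\sqrt Q}=\frac\pi k,
\qquad\text{so}\qquad Ck\ell<\frac1{2H}.
\]
Since $w'=k\ell/\big((u_+-u)\sqrt Q\big)$, the derivative $(\theta-Cw)'$ has the sign of
\[
P(u)\coloneqq-p(u)(u_+-u)-Ck\ell\,S(u),
\]
a polynomial of degree at most two. Clearly $P(u_+)<0$. From \eqref{eq:circle} we get $4H\ell=\sqrt{S(u_+)}+\sqrt{S(u_-)}$, and hence
\[
P(u_-)>\sqrt{S(u_-)}\,\Big(2\ell-\frac{\sqrt{S(u_-)}}{2H}\Big)>0 .
\]
So $P$ has exactly one zero in $(u_-,u_+)$. The function $\theta-Cw$ thus starts at $0$, increases, and then decreases to $-\infty$. It changes sign at a single point $u_1$, from positive to negative. As $\int\gamma\theta=0$ and $\gamma$ is strictly increasing,
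\begin{equation}\label{eq:crossing}
-C\int\gamma w=\int\big(\gamma-\gamma(u_1)\big)(\theta-Cw)<0 .
\end{equation}
This is the first inequality. The argument did not use the sign of $S'(0)$, so the reflection $u\mapsto-u$ gives the second.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theo}\label{theo:existence}
There is $R_0\in(0,\Rcrit]$ such that the zero set of $\I$ is the graph of a real analytic function $\rho\colon(0,R_0)\to\R$ with $|\rho'|<1$. So, with $H_0$ corresponding to $R_0$, a tube exists if and only if $H>H_0$, and it is unique up to vertical translation.

If $\Delta\le0$ or $\tau\cos\nu=0$, then $H_0=\Hcrit$. Otherwise $H_0>\Hcrit$, and $H_0$ is the only solution $H\in(\Hcrit,\infty)$ of
\begin{equation}\label{eq:threshold}
\int_0^{\pi/2}\frac{\sqrt{16H^2\cos^2\vartheta+\big((4\tau-a\kappa)\cos^2\vartheta-4aH^2\big)^2}}{4H^2+\kappa\cos^2\vartheta}\,d\vartheta=\frac\pi2\,a .
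\end{equation}
\end{theo}

\begin{proof}
\underline{Step 1:} The zero set is a graph over an interval.

By \eqref{eq:partials}, for each $R$ there is at most one zero $\rho(R)$. Let $\mathcal R$ be the set of those $R$ for which there is one. It contains all small $R$, because $\I(-R,R)<0<\I(R,R)$. By the implicit function theorem $\mathcal R$ is open and $\rho$ is analytic, and $|\rho'|<1$ by Lemma~\ref{lem:comparison}. So on each component of $\mathcal R$ the intervals $[r_-,r_+]$ grow strictly at both ends as $R$ increases.

Suppose a component had a left endpoint $R_1>0$. As $R\searrow R_1$, the intervals shrink to a compact subinterval of $(r_\alpha,r_\beta)$, which yields a zero of $\I$ with radius $R_1$. This is a contradiction, so $\mathcal R=(0,R_0)$. Similarly, if $R_0<\infty$, then the discs increase to a limit disc of radius $R_0$ whose boundary passes through a pole.

\smallskip
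\underline{Step 2:} If $\kappa\le0$, then $u_+$ is bounded on $(0,R_0)$ if and only if $u_-$ is.

Here $\lambda>0$, so $\gamma$ is bounded and tends to $\lambda^{-1/2}$ at $+\infty$. Suppose $u_+\to\infty$ while $u_-$ stays bounded. Then $u\to\infty$ for each $\varphi<\pi$, and the second integral in \eqref{eq:comparison} tends to $\pi\lambda^{-1/2}>0$, a contradiction. The converse follows in the same way from the first integral.

\smallskip
\underline{Step 3:} Position of the limit disc.

If $\Delta\le0$, there is no pole, so $R_0=\infty$. If $\tau\cos\nu=0$, then $S$ is even, and $\I(0,R)=0$ for all $R<\Rcrit$. In both cases $R_0=\Rcrit$.

Now let $\Delta>0$ and $\tau\cos\nu>0$. We claim that $R_0<\Rcrit$ and that the limit disc passes through the pole $\alpha$. For $\kappa\le0$ this follows from Step~2, since $u_->\alpha$. For $\kappa>0$ the function $\gamma=f'/\lambda$ is integrable on the sphere, so $\I$ extends continuously to the limit disc and vanishes there. The equator is the level $u_e=2\tau\cos\nu/\kappa>0$, and $\gamma(u_e+x)+\gamma(u_e-x)>0$. Hence $\I>0$ for all discs centered on the equator. So the centers of our discs, including the limit disc, lie strictly on the same side of the equator as $\alpha$. The claim follows.

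\smallskip
\underline{Step 4:} The equation for $H_0$.

For $R<\Rcrit$ let $\I_0(R)=\I(r_\alpha+R,R)$ be the integral over the disc whose boundary passes through the pole $\alpha$. By Step~3, $\I_0(R_0)=0$. The boundary of this disc is
\begin{equation}\label{eq:tangent}
\tn(\hat r/2)=\tn R\,\cos\vartheta,\qquad |\vartheta|\le\pi/2 .
\end{equation}
So $\theta$ decreases strictly from $\pi/(2\omega)$ to $0$. Since $f(\alpha)=\omega a>0$, the function $\gamma(u)$ is smooth on the closed disc, and \eqref{eq:partials} gives $\I_0'=\frac{2}{k\ell}\int\gamma w$. Now $\theta-Cw$ is strictly decreasing, so \eqref{eq:crossing} shows $\I_0'>0$ at each zero of $\I_0$. Hence $R_0$ is the only zero.

Finally, integration by parts gives
\[
\frac\lambda2\,\I_0=\int_\alpha^{u_+}f'\theta\,du=-\frac\pi2a+\int_0^{\pi/2}\frac f\omega\,d\vartheta ,
\]
where $f^2/\omega^2=\sn^2\hat r+(4\tau\sn^2(\hat r/2)-a)^2$. By \eqref{eq:tangent},
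\[
\sn^2(\hat r/2)=\frac{\cos^2\vartheta}{4H^2+\kappa\cos^2\vartheta},\qquad \sn\hat r=\frac{4H\cos\vartheta}{4H^2+\kappa\cos^2\vartheta}.
\]
So $\I_0=0$ is equivalent to \eqref{eq:threshold}.
\end{proof}

\subsection{Properties of the tube family}

Let $T_H$ be the tube whose profile curve is symmetric about $h=0$. By \eqref{eq:dh} this curve is $\{|h|=h_R(u)\}$, where
\begin{equation}\label{eq:height}
h_R(u)=\int_{u_-}^uf\,\theta'\,du=f(u)\theta(u)-\lambda\int_{u_-}^u\gamma\,\theta\,du .
\end{equation}
The function $h_R$ vanishes at $u_\pm$, and $h_R'$ has the sign of $-p$. So the profile curve is simple and bounds the domain $\Omega_R=\{u_-<u<u_+,\ |h|<h_R(u)\}$. We write $\hmax(R)=\max h_R$.

\begin{lem}\label{lem:limits}
The profile curves shrink to the point $(0,0)$ as $H\to\infty$, so $T_H$ converges to $c$. If $\Delta>0$, then as $R\to R_0$ the functions $h_R$ converge pointwise on $(\alpha,u_+(R_0))$ to a non-increasing function $h_{R_0}$ with $\sup h_{R_0}=\frac\pi2a$.
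\end{lem}

\begin{proof}
From $\I=0$ we get $r_-<0<r_+$, so $|r|\le2R$ on $D$. Also $\hmax\le\max_Df\cdot\max\theta$, which tends to $0$ with $R$.

For $\Delta>0$ the limit disc is given by \eqref{eq:tangent}, or is a hemisphere if $R_0=\Rcrit$. In either case its half-width $\theta$ is non-increasing and starts at $\pi/(2\omega)$. By dominated convergence \eqref{eq:height} passes to the limit. Then $h_{R_0}'=f\theta'\le0$, and $h_{R_0}(u)\to f(\alpha)\pi/(2\omega)=\frac\pi2a$ as $u\to\alpha$.
\end{proof}

\begin{rem}
For $\Delta>0$ the energy of $T_H$ in the sense of~\cite{Kaese,KT} is $J=-\sn\hat r_--4H\sn^2(\hat r_-/2)$. As $\hat r_-$ increases with $H$ and is less than $\Rcrit$, the energy is strictly decreasing in $H$. This confirms the monotonicity observed in~\cite[Rem.~3.7]{KT}.
\end{rem}

Along the family, $\partial D$ moves with normal velocity $\phi\coloneqq1+\rho'(R)\cos\varphi>0$. Comparing swept areas gives $\partial_R\theta\,|du|=\phi\,dt$, that is, $\partial_R\theta=\phi/\sqrt Q$. Differentiating \eqref{eq:height} and $\I=0$, we obtain
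\begin{equation}\label{eq:psi}
\psi_R(u)\coloneqq\partial_Rh_R(u)=\frac{f\phi}{\sqrt Q}-\lambda\int_{u_-}^u\frac{\gamma\phi}{\sqrt Q}\,du,
\qquad
\int_{u_-}^{u_+}\frac{\gamma\phi}{\sqrt Q}\,du=0 .
\end{equation}

\begin{defi}
The profile curves with $R<R_1$ are \emph{nested} if $\overline{\Omega_R}\subset\Omega_{R'}$ whenever $R<R'<R_1$.
\end{defi}

\begin{lem}\label{lem:psi}
If $\psi_R>0$ on $(u_-,u_+)$ for all $R<R_1$, then the profile curves with $R<R_1$ are nested and foliate $\bigcup_{R<R_1}\Omega_R\setminus\{(0,0)\}$. If $\psi_R$ takes a negative value, then $\partial\Omega_R$ crosses $\partial\Omega_{R'}$ for all $R'\ne R$ close to $R$.
\end{lem}

\begin{proof}
The intervals $[u_-,u_+]$ grow strictly at both ends, so $\psi_R>0$ gives nestedness. The normal velocity of the profile curve is $\psi_R\sqrt Q/f$, and by \eqref{eq:psi} it equals $\phi>0$ at $u_\pm$. So it is positive everywhere, and the curves form a smooth foliation. By Lemma~\ref{lem:limits} they omit only the point $(0,0)$ of the union.

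If $\psi_R(u)<0$, then $h_{R'}-h_R$ has the sign of $R-R'$ at $u$. It has the opposite sign at the endpoints of the smaller of the two intervals.
\end{proof}

\begin{prop}\label{prop:nested}
If $\kappa<4\tau^2$, then $\psi_R>0$ and $h_R\ge\theta$ for all $R<R_0$. In particular, the profile curves of the whole family are nested.
\end{prop}

\begin{proof}
The functions $\gamma\theta$ and $\gamma\phi/\sqrt Q$ change sign once, from negative to positive, and have integral zero. So their integrals over $(u_-,u)$ are non-positive. As $\lambda>0$ and $f\ge1$, the claims follow from \eqref{eq:height} and \eqref{eq:psi}.
\end{proof}

\section{Embeddedness Results}\label{sec:embedding}

Two points of the strip generate the same orbit in $\EKT$ exactly when they have the same $u$ and their heights differ by an element of a subgroup $\Pi\subset\R$. For $\Delta\le0$ this group is trivial. For $\Delta>0$, by \eqref{eq:polar}, it is $2\pi a\Z+\frac{8\pi\tau}\kappa\Z$ in Berger spheres and $2\pi a\Z$ otherwise. Put $L\coloneqq\inf\big(\Pi\cap(0,\infty)\big)\in[0,\infty]$.

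In a Berger sphere $c$ is closed if and only if
\begin{equation}\label{eq:closed}
a=\frac nm\cdot\frac{4\tau}\kappa\qquad\text{with coprime integers }n,m\ge1 .
\end{equation}
Then $L=2\pi a/n$. If $c$ is not closed, then $L=0$. The following criterion is essentially the one used in~\cite{Manzano,KT}.

\begin{lem}\label{lem:criterion}
The tube $T_H$ is embedded if and only if $2\hmax<L$. If the tubes with $R<R_1$ are embedded and their profile curves are nested, then $\bigcup_{R<R_1}\Omega_R$ injects into the orbit space of $\EKT$. In particular, these tubes are pairwise disjoint.
\end{lem}

\begin{proof}
The points of the profile curve over $u$ have heights $\pm h_R(u)$, and $2h_R$ takes all values in $[0,2\hmax]$. If $2\hmax\ge L$, one of these values is a positive element of $\Pi$, and the tube meets itself. Otherwise $\overline{\Omega_R}$ lies in $\{|h|<L/2\}$, which injects into the orbit space.
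\end{proof}

\begin{theo}\label{theo:embedding}
If $\kappa\le0$, all tubes along $c$ are embedded and pairwise disjoint.

Let $\kappa>0$, and suppose that the profile curves of the whole family are nested, as is always the case for $\kappa<4\tau^2$. In $\SR$ all tubes are then embedded and pairwise disjoint. In a Berger sphere:
\begin{itemize}
\item[(i)] If $c$ is not closed, no tube is embedded.
\item[(ii)] If \eqref{eq:closed} holds with $n\le2$, all tubes are embedded and pairwise disjoint.
\item[(iii)] If \eqref{eq:closed} holds with $n\ge3$, there is $H_{\mathrm{emb}}\in(H_0,\infty)$ such that $T_H$ is embedded if and only if $H>H_{\mathrm{emb}}$.
\end{itemize}
\end{theo}

\begin{proof}
For $\kappa\le0$ we have $\lambda>0$, so the profile curves are nested by Proposition~\ref{prop:nested}. If $\Delta\le0$, then $L=\infty$. If $\Delta>0$, nestedness and Lemma~\ref{lem:limits} show that the continuous function $2\hmax(R)$ increases strictly from $0$ to $\pi a$, without attaining this value. Now compare with $L$ and apply Lemma~\ref{lem:criterion}.
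\end{proof}

\begin{rem}
The integer $n$ in \eqref{eq:closed} refers to the admissible pitch, and not to its conjugate $\frac{4\tau}\kappa-a$. By Lemma~\ref{lem:limits}, tubes with $n\ge3$ and $H$ close to $H_0$ are never embedded, whether or not the family is nested. The assertion about this end of the family in~\cite[Thm.~4.3]{KT} should therefore be read for admissible pitches only.
\end{rem}

\section{Foliation Results}\label{sec:foliation}

\subsection{The case $\kappa\le0$}

For horizontal geodesics the next result is due to Manzano~\cite[Thm.~4.1]{Manzano}; see also~\cite[Lem.~2.1]{MT} for $\HR$.

\begin{theo}\label{theo:foliation1}
For $\kappa\le0$ the tubes $T_H$, $H>H_0$, foliate $U\setminus c$, where $U$ is the following open set.
\begin{itemize}
\item[(i)] If $\Delta<0$ or $\kappa=\Delta=0$, then $U=\EKT$.
\item[(ii)] If $\kappa<0=\Delta$, then $U$ is the preimage of a horodisc of $\MK$.
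\item[(iii)] If $\Delta>0$, then $U$ is generated by $\{\alpha<u<u_+(R_0),\ |h|<h_{R_0}(u)\}$. It projects into a bounded subset of $\MK$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:psi}, Proposition~\ref{prop:nested} and Theorem~\ref{theo:embedding}, it remains to find $\bigcup\Omega_R$. In case (iii) it is given by Lemma~\ref{lem:limits}. In the other cases $r_+-r_-=2R\to\infty$, and we use Step~2 of the proof of Theorem~\ref{theo:existence}.

In case (i) both $u_+$ and $u_-$ are unbounded, so the discs exhaust $\MK$. In case (ii) we have $u_->\alpha>-\infty$, so $u_+$ increases to a finite limit $u_\infty$, and $r_-\to-\infty$. The discs then exhaust the horodisc $\{u<u_\infty\}$. In both cases $h_R(u)\ge\theta(u)\to\infty$ for each $u$ in the exhausted range.
\end{proof}

\subsection{The case $\kappa>4\tau^2$}

Put $\mu=\sqrt{\kappa-4\tau^2}$ and $v=\mu u$. In this subsection we regard $f=\sqrt{1-v^2}$ as a function of $v$, so that $f'=-v/\sqrt{1-v^2}$. Each tube determines a compact interval $[v_-,v_+]\subset(-1,1)$. We will see that the sign of $\min\psi_R$ depends on this interval alone.

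Given any $-1<v_-<y<v_+<1$, parametrize $(v_-,v_+)$ by $\eta\in\R$ through
\begin{equation}\label{eq:eta}
\frac{v-v_-}{v_+-v}=e^{2\eta}\,\frac{y-v_-}{v_+-y},
\end{equation}
and let $F(\eta)=f(v(\eta))$. Define
\begin{equation}\label{eq:A}
\begin{aligned}
A^-(y)&\coloneqq f(y)-\int_{v_-}^yf'\cosh\eta\,dv=f(v_-)-\int_{-\infty}^0\big(F-f(v_-)\big)\,|\sinh\eta|\,d\eta,\\
A^+(y)&\coloneqq f(y)+\int_y^{v_+}f'\cosh\eta\,dv=f(v_+)-\int_0^\infty\big(F-f(v_+)\big)\sinh\eta\,d\eta .
\end{aligned}
\end{equation}
The two forms agree by integration by parts, as $F-f(v_\pm)=O(e^{-2|\eta|})$ for $\eta\to\pm\infty$.

\begin{defi}
The interval $[v_-,v_+]$ is \emph{wide} if $A^-(y)\le0$ and $A^+(y)\le0$ for some $y$. It is \emph{strictly wide} if both inequalities can be made strict.
\end{defi}

As in~\cite{Manzano,KT}, let $x_0\approx0.83356$ be the positive solution of $x\artanh x=1$.

\begin{lem}\label{lem:wide}
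$(i)$ For a tube, $\min\psi_R\le0$ if and only if $[v_-,v_+]$ is wide, and $\min\psi_R<0$ if and only if it is strictly wide.

$(ii)$ The interval $[-x,x]$ is wide if and only if $x\ge x_0$, and strictly wide if and only if $x>x_0$.
\end{lem}

\begin{proof}
Changing $y$ only translates $\eta$. Fix one parametrization and let $y=v(\eta_0)$. Then
\[
A^-=f(v_-)-\int_{-\infty}^{\eta_0}\big(F-f(v_-)\big)\sinh(\eta_0-\eta)\,d\eta .
\]
As a function of $\eta_0$ this tends to $f(v_-)>0$ at $-\infty$ and satisfies $(A^-)''=A^--F$. So it is strictly concave wherever it is non-positive, and it stays negative after its first zero. By symmetry we have both
\begin{equation}\label{eq:onesign}
A^-(y)\le0\ \Rightarrow\ A^-<0\text{ on }(y,v_+),\qquad A^+(y)\le0\ \Rightarrow\ A^+<0\text{ on }(v_-,y).
\end{equation}

$(i)$ Write $\cos\varphi=\tanh\tilde\eta$, so that $e^{2\tilde\eta}=(v-v_-)/(v_+-v)$. Since $\sqrt Q=k\ell\sin\varphi$ and $|\rho'|<1$,
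\[
\frac\phi{\sqrt Q}=\frac{\cosh\tilde\eta+\rho'\sinh\tilde\eta}{k\ell}=C\cosh\eta,\qquad \eta=\tilde\eta+\artanh\rho',
\]
with a constant $C>0$. This $\eta$ is the parameter \eqref{eq:eta} for some point $y^*$. Now \eqref{eq:psi} reads
\[
\psi_R=C\Big(F\cosh\eta-\int_{-\infty}^\eta F'\cosh\eta\,d\eta\Big),\qquad\int_{-\infty}^\infty F'\cosh\eta\,d\eta=0 .
\]
Thus $\partial_\eta\psi_R=CF\sinh\eta$, and $\min\psi_R=CA^-(y^*)=CA^+(y^*)$. If this is non-positive (negative), the interval is wide (strictly wide). The converse follows from \eqref{eq:onesign}, because $y^*\geq y$ or $y^*\leq y$ for any $y$.

$(ii)$ Here $A^+(y)=A^-(-y)$, so by \eqref{eq:onesign} it suffices to test $y=0$. We find
\[
A^\pm(0)=1-\int_0^x\frac{xv\,dv}{\sqrt{(1-v^2)(x^2-v^2)}}=1-x\artanh x.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:monotone}
If an interval is wide, then every strictly larger compact interval in $(-1,1)$ is strictly wide.
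\end{lem}

\begin{proof}
By the symmetry $v\mapsto-v$ it suffices to increase $v_+$. Put
\[
q(v)=(v-v_-)(v_+-v),\qquad\Lambda(v)=(v-v_-)(v_+-y)+(v_+-v)(y-v_-).
\]
The function $\Lambda$ is affine and positive on $[v_-,v_+]$, and $\Lambda(y)=2q(y)$. From \eqref{eq:eta},
\begin{equation}\label{eq:cosh}
\cosh\eta=\frac{\Lambda(v)}{2\sqrt{q(v)q(y)}},\qquad\tanh\eta=\frac{(v_+-v_-)(v-y)}{\Lambda(v)},\qquad d\eta=\frac{v_+-v_-}{2q(v)}\,dv .
\end{equation}
Suppose $A^\pm(y)\le0$. As $f'$ has the sign of $-v$, the first forms in \eqref{eq:A} force $v_-<0<v_+$.

\smallskip
\underline{Step 1:} $\Lambda(1)>0$.

Suppose not. Then for $v\in[y,v_+)$ we have $\frac{\Lambda(v)}{\Lambda(y)}\le\frac{1-v}{1-y}$. We also have $\frac{y-v_-}{v-v_-}\le\frac{1+y}{1+v}$. Hence by \eqref{eq:cosh},
\[
\frac{-f'(v)\cosh\eta}{f(y)}\le\frac{\max(v,0)}{1+v}\cdot\frac1{1-y}\sqrt{\frac{1-v}{1-y}}\sqrt{\frac{v_+-y}{v_+-v}}\le\frac1{2(1-y)}\sqrt{\frac{v_+-y}{v_+-v}} .
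\]
The integral of the right-hand side over $(y,v_+)$ is $(v_+-y)/(1-y)<1$. So $A^+(y)>0$, a contradiction.

\smallskip
\underline{Step 2:} A deformation.

Move $y$ and $v_+$ by the flow of the vector field $V(v)=(v-v_-)(1-v)$. This flow fixes $v_-$ and carries $v_+$ monotonically towards $1$. It consists of M\"obius maps, so it preserves cross ratios, and each point $v(\eta)$ also moves with velocity $V$. Denote derivatives along the flow by a dot. By \eqref{eq:A} and \eqref{eq:cosh},
\[
\dot A^-=-\int_{-\infty}^0f'V\,|\sinh\eta|\,d\eta=-\frac{(v_+-v_-)^2}2\int_{v_-}^y\chi\,f'\cosh\eta\,dv,\qquad
\chi\coloneqq\frac{1-v}{\Lambda(v)}\cdot\frac{y-v}{v_+-v}.
\]
Both factors of $\chi$ are positive and decreasing on $[v_-,y)$; the first has derivative $-\Lambda(1)/\Lambda^2$. If $y\le0$, then $f'>0$ on $(v_-,y)$, and so $\dot A^-<0$. If $y>0$, then $\chi f'\ge\chi(0)f'$, and $A^-\le0$ gives
\[
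\int_{v_-}^y\chi f'\cosh\eta\,dv\ge\chi(0)f(y)>0 .
\]
So again $\dot A^-<0$.

For $A^+$ put $\zeta(v)\coloneqq-Vf'/f=v(v-v_-)/(1+v)$. The derivative of $\log\big(F(\eta)/f(v_+)\big)$ along the flow is $\zeta(v_+)-\zeta(v(\eta))$. This is positive, because $\zeta\le0$ on $[v_-,0]$ and $\zeta$ is strictly increasing on $[0,1)$. By the second form in \eqref{eq:A}, the quotient $A^+/f(v_+)$ has negative derivative.

Thus $A^-$ and $A^+/f(v_+)$ both have negative derivative whenever both are non-positive. Consequently both are negative at all later times.
\end{proof}

\begin{theo}\label{theo:foliation2}
Let $\kappa>4\tau^2$. There is $\Hfol\in[H_0,\infty)$ with the following properties. The profile curves with $H>\Hfol$ are nested and foliate an open subset of the strip. For $H_0<H<\Hfol$ the profile curve of $T_H$ crosses all sufficiently close ones.

If $a>0$, then $\Hfol=H_0$ if and only if $[\mu\alpha,\mu u_+(R_0)]$ is not strictly wide. For every $a\geq0$, with $\alpha,\beta$ from \eqref{eq:poles},
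\begin{equation}\label{eq:explicit}
\mu\beta\le x_0\ \Longrightarrow\ \Hfol=H_0,\qquad\quad\mu|\alpha|>x_0\ \Longrightarrow\ \Hfol>H_0 .
\end{equation}
\end{theo}

\begin{proof}
The intervals $[v_-,v_+]$ grow strictly with $R$, starting from the point $0$. Let $R_{\mathrm{fol}}$ be the infimum of those $R$ whose interval is wide, or $R_0$ if there are none. Let $\Hfol$ be the corresponding mean curvature. By Lemmas~\ref{lem:wide}$(ii)$ and~\ref{lem:monotone}, no proper subinterval of $[-x_0,x_0]$ is wide. This gives $R_{\mathrm{fol}}>0$ and the first implication in \eqref{eq:explicit}. For $R>R_{\mathrm{fol}}$ the interval is strictly wide by Lemma~\ref{lem:monotone}. The two properties now follow from Lemmas~\ref{lem:psi} and~\ref{lem:wide}$(i)$.

If $a>0$, the limit interval $[\mu\alpha,\mu u_+(R_0)]$ is compact in $(-1,1)$: we have $f(\alpha)>0$, and either $u_+(R_0)<\beta$ or $u_+(R_0)=-\alpha$. If $R_{\mathrm{fol}}<R_0$, it is strictly wide by Lemma~\ref{lem:monotone}. The converse holds because being strictly wide is an open condition.

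For the last implication it suffices to show $u_+(R_0)\ge|\alpha|$, since then some interval of the family contains $[-x_0,x_0]$. This is clear if $\tau\cos\nu=0$. Otherwise the half-width $\theta$ of the limit disc is strictly decreasing. As $\gamma$ is odd, $u_+(R_0)\le|\alpha|$ would give $\int\gamma\theta<0$, which is false.
\end{proof}

By Lemma~\ref{lem:criterion}, the embedded tubes with $H>\Hfol$ foliate an open subset of $\EKT$ whenever $L>0$. The same holds for the embedded tubes in Berger spheres with $\kappa<4\tau^2$.

If $\tau\cos\nu=0$, then $|\alpha|=\beta=\sin\nu/\sqrt\kappa$, and \eqref{eq:explicit} is a dichotomy. We recover the criteria of~\cite[Thm.~4.1]{Manzano} for horizontal tubes and of~\cite[Thm.~5.1]{KT} for $\SR$.

\section{Isoperimetric Problem in Berger spheres}\label{sec:iso}

Let $\Sigma$ be a closed CMC surface with unit normal $N$ and second fundamental form $\mathrm{II}$. Put
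\[
\Q(w)=\int_\Sigma|\nabla w|^2-\big(|\mathrm{II}|^2+\mathrm{Ric}(N,N)\big)w^2 .
\]
The surface is \emph{stable} if $\Q(w)\ge0$ for all $w\in H^1(\Sigma)$ with mean zero. Solutions of the isoperimetric problem are stable, see~\cite{BCE}. Torralbo and Urbano~\cite{TU} showed that in Berger spheres with $4\tau^2/\kappa\in[\frac13,1)$ these solutions are spheres.

Tubes are compact when $c$ is closed. This means \eqref{eq:closed} in a Berger sphere, or $a=0$ in $\SR$, where we put $m=1$. In the second case the following result is known, see~\cite{Souam}. We use the classical method of cutting Jacobi functions along their nodal lines.

\begin{theo}\label{theo:unstable}
No compact tube is stable. In particular, no tube solves the isoperimetric problem in a Berger sphere.
\end{theo}

\begin{proof}
It suffices to find $w\neq0$ with mean zero and $\Q(w)=0$ that vanishes on a non-empty open set. Indeed, if the tube were stable, $w$ would minimize $\Q$ among functions of mean zero. The Jacobi operator applied to $w$ would then be a constant. This constant must be zero, and unique continuation would give $w=0$. Recall also that $\Q(w)=0$ if $w$ is a Jacobi function on an open set, vanishes on its boundary, and is extended by zero.

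In the model \eqref{eq:polar} the tube is the torus $(t,\vartheta)\mapsto(\hat r(t),\vartheta,h(t)+a\vartheta)$, with $t$ modulo $t_1\coloneqq2\pi/k$ and $\vartheta$ modulo $2\pi m$. We take $u(0)=u_+$, so that $u$ and $\sin\sigma$ are even in $t$ and $\cos\sigma$ is odd. Put $\hat b=b/\omega=a-4\tau\sn^2(\hat r/2)$ and $\hat f=f/\omega$. In the orthonormal frame $e_1=\partial_{\hat r}$, $e_2=\big(\partial_\vartheta+4\tau\sn^2(\hat r/2)\,\partial_z\big)/\sn\hat r$, $\xi=\partial_z$, the normal is
\[
N=-\sin\sigma\,e_1+\frac{\cos\sigma}{\hat f}\big(\sn\hat r\,\xi-\hat b\,e_2\big).
\]
The real and imaginary parts of $Y=e^{i\vartheta}(\cs\hat r\,e_2-ie_1-2\tau\sn\hat r\,\xi)$ are Killing fields: they project to rotations of $\MK$ and preserve the form $dz-4\tau\sn^2(\hat r/2)\,d\vartheta$. We obtain the Jacobi functions
\[
g(\xi,N)=j_0(t)\coloneqq\frac{\sn\hat r}{\hat f}\cos\sigma,\qquad g(Y,N)=e^{i\vartheta}Z(t),\qquad Z\coloneqq i\sin\sigma-\Gamma(u)\cos\sigma,
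\]
where $\Gamma=(\hat b\cs\hat r+2\tau\sn^2\hat r)/\hat f$.

The function $\sin\sigma$ has exactly two zeros per period and changes sign at both. They lie over the zero $u_*$ of $p$, and $Z$ takes the values $\pm\Gamma(u_*)$ there. So $Z$ vanishes at both points if $\Gamma(u_*)=0$. Otherwise $Z$ has no zeros and has winding number $\pm1$.

\smallskip
\underline{Case $\Gamma(u_*)=0$:} Take $w=\operatorname{Re}(e^{i\vartheta}Z)$ between the two zeros of $Z$, and $w=0$ elsewhere. It has mean zero on each orbit. This case includes $\SR$, where $\Gamma\equiv0$.

\smallskip
\underline{Case $\Gamma(u_*)\ne0$, $m\ge2$:} The function $j_0/|Z|$ is odd. Let $\varepsilon>0$ be its maximum, attained at $t_0$, so that $|j_0|\le\varepsilon|Z|$. Consider the Jacobi function
\[
j=j_0+\varepsilon|Z|\cos(\vartheta+\arg Z).
\]
It is non-negative on the circle $t=t_0$ and on the curves $\vartheta+\arg Z\in2\pi\Z$, and positive where these meet. These curves cut the torus into $m$ discs. In each disc $j$ is negative at the point with $t\equiv-t_0$ and $\cos(\vartheta+\arg Z)=-1$. Restrict $\min(j,0)$ to two different discs. A non-trivial linear combination of the two restrictions with mean zero is the desired $w$.

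\smallskip
\underline{Case $\Gamma(u_*)\ne0$, $m=1$:} Here $a\ge4\tau/\kappa$, so $0\le b/f\le1$. The induced metric is
\[
dt^2+\hat f^2d\tilde\vartheta^2,\qquad\tilde\vartheta=\vartheta+\Psi(t),\qquad\Psi(t)=\int_0^t\frac{\hat b\,\dot h}{\hat f^2}\,dt=\omega\int_0^t\frac bf\,\dot s\,dt,
\]
where $s(t)$ belongs to the circle $\partial D$, see \eqref{eq:dh}. The disc $D$ avoids both poles, so it lies in the open hemisphere $|\omega s|<\pi/2$. Therefore
\[
|\Psi(t_1)|=\Big|\,\omega\oint_{\partial D}\Big(\frac bf-\frac12\Big)ds\Big|\le2\omega\max\theta<\pi .
\]
Write $e^{i\vartheta}Z=e^{i\tilde\vartheta}\tilde Z$ with $\tilde Z=e^{-i\Psi}Z$. The argument of $\tilde Z$ changes by more than $\pi$ in absolute value on $[0,t_1]$. So $y(t)=\operatorname{Im}\big(\overline{\tilde Z(0)}\,\tilde Z(t)\big)$ vanishes at $0$ and at some $t_2\in(0,t_1)$, but not identically in between.

The metric is a warped product in $(t,\tilde\vartheta)$, and the potential of the Jacobi operator depends only on $t$. Hence $\tilde Z$ solves a linear equation with real coefficients, and so does $y$. Thus $y(t)\cos\tilde\vartheta$ is a Jacobi function on $\{0<t<t_2\}$. Its extension by zero is the desired $w$.
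\end{proof}

\end{document}
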